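# A short proof of the Bahturin–Olshanskii theorem on actions of maximal growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahturin and Olshanskii proved that every finitely generated subgroup of infinite index in a free group of finite rank $r\ge2$ is a free factor of a subgroup whose coset action is highly transitive, has maximal growth, and has only finite orbits for each single element. We prove this from two elementary lemmas and one counting inequality.

## 1. The theorem

Let $F$ be the free group on a finite set $A$ with $|A|=r\ge2$, and put $q=2r-1\ge3$. For $K\le F$, let $\gamma_K(n)$ be the number of cosets $Kg$ with $|g|\le n$. The right action of $F$ on $K\backslash F$ has *maximal growth* if $\gamma_K(n)\ge\kappa q^n$ for some $\kappa>0$ and all $n$.

The main theorem of [BO] is its Corollary 8, which combines Corollaries 6 and 7. (Numbering follows the arXiv version.)

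**Theorem (Bahturin–Olshanskii).** *Let $H\le F$ be finitely generated and of infinite index. There is a subgroup $K\le F$ of infinite index such that:*

1. *$H$ is a free factor of $K$;*
2. *every element of $F$ has a positive power in $K$; equivalently, every element has only finite orbits on $K\backslash F$;*
3. *$F$ acts $k$-transitively on $K\backslash F$ for every $k$; in particular, $K$ is a maximal subgroup;*
4. *this action has maximal growth.*

### Previous work

Faithful highly transitive actions of free groups go back to McDonough [M] and Dixon [D]. Chaynikov [C] obtained properties 2 and 4 for all non-elementary hyperbolic groups, using the geometry of quasiconvex subgroups. Olshanskii [O, Corollary 1.2] constructed a highly transitive action of $F$ in which every finitely generated subgroup of infinite index has finite orbits; that statement does not assert properties 1 or 4.

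The simplest proof of the full theorem that I know of is the original one [BO, §5]. It has four components:

- a real-valued *deficit* of a subgroup, which is bounded and compared with the growth function (§§5.1–5.4);
- an estimate showing that attaching a sufficiently long path changes the deficit very little (§§5.5–5.6);
- two properties of almost all words, used to separate $2k$ paths from one another: uniqueness of long subwords, and a theorem of Arzhantseva (§5.7);
- a choice of summable errors and a passage to the limit of growth functions (§§5.6, 5.8).

### What is new

The proof below needs none of these four components. Its point is that it does not matter how long the attached paths are or where they are attached. Only the *number* of missing edges they fill matters.

Closing an orbit fills at most two missing edges. Realizing a permutation of $k$ points fills at most $k$, by an explicit word. Growing a leaf at every missing edge multiplies their number by $q\ge3$. Performing these three operations in turn gives the inequality $f_n\ge qf_{n-1}-(n+2)$, which is the entire growth argument.

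The proof occupies §§2–4. Section 5, which is not needed for it, shows that the same count gives $\gamma_K\ge(1-\varepsilon)\gamma_H$ and recovers Theorems 5 and 6 of [BO].

Several ingredients are inherited. Folded graphs are due to Stallings [S]. From [BO] I keep the use of an increasing union of finite graphs and the "cycle with leg" in Lemma 1; the count $f_n$ is an integer substitute for their deficit. Moving a finite set to an unused region and defining a generator there, as in Lemma 2, is a standard idea in work on high transitivity; see [D, FLMS].

## 2. Graphs and slots

A *graph* is a connected directed graph with a base vertex $o$ and edges labelled by $A$, such that each vertex has at most one incoming and at most one outgoing edge with each label. Loops and multiple edges are allowed. A *letter* is an element of $A^{\pm1}$, and crossing an $a$-edge backwards reads $a^{-1}$.

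A word $w$ labels at most one path from a vertex $v$. If this path exists, we say that $w$ is *readable* from $v$ and write $vw$ for its end. The partial map $v\mapsto vw$ is injective.

A *slot* is a pair $(v,s)$, where $s$ is a letter not readable from $v$. An extension $\Gamma'\supseteq\Gamma$ *fills* this slot if $vs$ is defined in $\Gamma'$. To *sprout* at a slot is to fill it with an edge leading to a new vertex. The new vertex has $q$ slots.

Let $\pi(\Gamma)\le F$ be the group of labels of closed paths at $o$. We use three basic facts [S].

**(A)** Every finitely generated $H\le F$ is $\pi(\Gamma)$ for a finite graph $\Gamma$. (In the coset graph of $H$, take the union of the closed paths at $o=H$ that read a finite set of generators.)

**(B)** If $\Gamma\subseteq\Gamma'$, then $\pi(\Gamma)$ is a free factor of $\pi(\Gamma')$. (Paths without backtracking have reduced labels, so $\pi$ is the fundamental group. Now extend a spanning tree of $\Gamma$ to one of $\Gamma'$.)

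**(C)** A graph $\Gamma$ without slots is the coset graph of $\pi(\Gamma)$. (The letters permute the vertices, giving a transitive action in which $o$ has stabilizer $\pi(\Gamma)$.)

Finally, a partial injection of a finite set extends to a permutation. So if $\Gamma$ has $m$ vertices and $M=m!$, then for every vertex $v$ and every word $w$,

$$
vw^M=v\quad\text{whenever } vw^M \text{ is defined.}\tag{$*$}
$$

## 3. Two lemmas

**Lemma 1 (closing an orbit).** *Let $\Gamma$ be a finite graph and $1\ne g\in F$. There is a finite extension $\Gamma'$, filling at most two slots of $\Gamma$, such that $\pi(\Gamma')$ contains a positive power of $g$.*

*Proof.* Write $g$ as a reduced word $cwc^{-1}$ with $w$ cyclically reduced. If $cw^M$ or $cw^{-M}$ is readable from $o$, then $g^M\in\pi(\Gamma)$ by $(*)$, and we take $\Gamma'=\Gamma$.

Otherwise let $p_1$ and $p_2$ be the longest prefixes of $cw^M$ and $cw^{-M}$ that are readable from $o$. Both are proper prefixes, so the reduced word $cw^{2M}c^{-1}$ has the form $p_1up_2^{-1}$ with $|u|\ge2$. The first letter of $u$ gives a slot at $op_1$, and the first letter of $u^{-1}$ gives a slot at $op_2$.

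If these two slots differ, join $op_1$ to $op_2$ by a new path labelled $u$. If they coincide, write $u$ as a reduced word $dzd^{-1}$ with $z$ cyclically reduced, and attach at that slot a new path labelled $d$ that ends in a new cycle labelled $z$. Since $u$ is reduced and $z$ is cyclically reduced, the result is a graph in both cases. In it, $g^{2M}$ labels a closed path at $o$. ∎

**Lemma 2 (realizing a permutation).** *Let $\Gamma$ be a finite graph with at least one slot, and let $\sigma$ be a permutation of a set $X$ of its vertices. There are a finite extension, filling at most $|X|$ slots of $\Gamma$, and a word $h$ such that $xh=\sigma(x)$ in this extension for all $x\in X$.*

*Proof.* We first find a reduced word $w$ that is readable from no vertex of $\Gamma$.

From each vertex some word is unreadable: walk to a slot and append its letter. Start with $w$ empty. As long as $w$ is readable from some vertex $v$, append to $w$ a word that is unreadable from $vw$. Each step shrinks the set of vertices from which $w$ is readable, so this set eventually becomes empty.

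To make $w$ reduced, insert between each adjacent pair of letters $s,s^{-1}$ a block $t^M$, where $t\ne s^{\pm1}$ is a letter. By $(*)$, such a block can only be read along a closed path. Hence the new word is still readable from no vertex.

Now let $a$ be the last letter of $w$, choose a letter $b\ne a^{\pm1}$, and put

$$u=wa^{|w|}.$$

Read $u$ from each $x\in X$ in turn, sprouting whenever the next edge is missing. This attaches finite trees to $\Gamma$. Each of the $|X|$ paths enters one of these trees while reading $w$. Since $u$ is reduced, the path moves away from $\Gamma$ at every later step. Consequently at most $|X|$ slots of $\Gamma$ are filled, and each endpoint $xu$ is at distance greater than $|w|$ from $\Gamma$.

Every new $b^{\pm1}$-edge was created while reading the prefix $w$, so both its ends are within distance $|w|$ of $\Gamma$. Thus the distinct vertices $xu$, $x\in X$, meet no $b^{\pm1}$-edges. We may therefore add edges between them so that $(xu)b=\sigma(x)u$ for all $x\in X$. Take $h=ubu^{-1}$. ∎

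## 4. Proof of the theorem

By (A), choose a finite graph $\Gamma_0$ with $\pi(\Gamma_0)=H$. Choose $R$ so that all its vertices are within distance $R$ of $o$. Since $H$ has infinite index, (C) shows that $\Gamma_0$ has a slot. It then has at least two, because in a finite graph $s$ and $s^{-1}$ are readable from equally many vertices.

List the nontrivial elements of $F$ as $g_1,g_2,\dots$. List the elements of the symmetric groups $S_1,S_2,\dots$, in that order, as $\sigma_1,\sigma_2,\dots$. Thus $\sigma_n$ is a permutation of $\{1,\dots,k\}$ for some $k\le n$. Number vertices $1,2,\dots$ as they are created, beginning with those of $\Gamma_0$.

In round $n\ge1$, obtain $\Gamma_n$ from $\Gamma_{n-1}$ in three steps:

- **(a)** sprout at every slot of $\Gamma_{n-1}$;
- **(b)** apply Lemma 2 to $\sigma_n$;
- **(c)** apply Lemma 1 to $g_n$.

Let $f_n$ be the number of slots of $\Gamma_n$ at vertices within distance $R+n$ of $o$, so that $f_0\ge2$. Step (a) creates at least $f_{n-1}$ vertices within distance $R+n$ of $o$, each with $q$ slots. Steps (b) and (c) fill at most $n+2$ of these slots and do not increase distances. Hence

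$$
f_n\ge qf_{n-1}-(n+2).
$$

Dividing by $q^n$ and summing gives

$$
\frac{f_n}{q^n}\ \ge\ f_0-\sum_{j\ge1}\frac{j+2}{3^j}\ =\ f_0-\frac74\ \ge\ \frac14.\tag{1}
$$

This also shows, by induction, that every round can be carried out. Indeed, step (a) always creates a vertex, so at step (b) of round $n$ the graph has a slot and at least $n$ vertices.

Let $\Omega=\bigcup_n\Gamma_n$ and $K=\pi(\Omega)$. By step (a), $\Omega$ is infinite and has no slots. By (C), it is the coset graph of $K$, so $K$ has infinite index. We check the four properties.

1. $H$ is a free factor of $K$ by (B).
2. Every element of $F$ has a positive power in $K$ by step (c).
3. Any bijection between two finite sets of vertices extends to some $\sigma_n$. By step (b), an element of $F$ realizes it.
4. Round $n+1$ creates at least $f_n$ vertices within distance $R+n+1$ of $o$. So $\gamma_K(R+n+1)\ge q^n/4$ by (1), and the growth is maximal, with $\kappa=q^{-R-1}/4$. ∎

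## 5. Quantitative forms

Let $\Gamma$ be a finite graph with $\pi(\Gamma)=H$. Sprouting does not change $\pi$, so sprouting forever at all slots produces the coset graph of $H$. For large $R$, the subgraph $B_R$ induced on its ball of radius $R$ contains $\Gamma$. Thus $\pi(B_R)=H$, and all slots of $B_R$ are at distance $R$ from $o$.

A slot of $\Gamma$ at distance $d$ from $o$ gives rise to $q^{R-d}$ slots of $B_R$. So $B_R$ has $\delta(H)q^R$ slots, where

$$
\delta(H)=\sum_{(v,s)\text{ a slot of }\Gamma}q^{-\operatorname{dist}(o,v)}.
$$

In particular, $\delta(H)$ does not depend on $\Gamma$; it is the deficit of [BO]. From each slot of $B_R$ grows a separate tree with branching $q$, so

$$
\gamma_H(R+n)=\gamma_H(R)+\delta(H)q^R\sum_{j=0}^{n-1}q^j.\tag{2}
$$

**Corollary.** *For every $\varepsilon>0$, the subgroup $K$ in the theorem can be chosen so that $\gamma_K(n)\ge(1-\varepsilon)\gamma_H(n)$ for all $n$.*

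*Proof.* Run §4 with $\Gamma_0=B_R$, so that $f_0=\delta(H)q^R$. For radii at most $R$ the inequality holds because $B_R\subseteq\Omega$. For larger radii, count the vertices created in the steps (a). By (1),

$$
\gamma_K(R+n)\ge\gamma_H(R)+\Bigl(f_0-\frac74\Bigr)\sum_{j=0}^{n-1}q^j.
$$

By (2), this is at least $\bigl(1-\frac{7}{4f_0}\bigr)\gamma_H(R+n)$. Since $\delta(H)>0$, we have $f_0\to\infty$ as $R\to\infty$. ∎

**Theorems 5 and 6 of [BO].** These say that each of the following can be achieved by a finitely generated subgroup $H_1$ of infinite index, having $H$ as a free factor, with $0\le\delta(H)-\delta(H_1)\le\varepsilon$.

- Given $g\ne1$ with $H\cap\langle g\rangle=1$, we have $H_1=H*\langle g^n\rangle$ for some $n>0$.
- Given two $k$-tuples $(Hx_i)$ and $(Hy_i)$, each consisting of distinct cosets, some $h\in F$ satisfies $H_1x_ih=H_1y_i$ for all $i$.

For the first, apply Lemma 1 to $B_R$ and $g$. As $H\cap\langle g\rangle=1$, the extension adds exactly one edge outside a spanning tree extending one of $B_R$. The closed path labelled $g^{2M}$ crosses this edge once, so the new subgroup is $H_1=H*\langle g^{2M}\rangle$.

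For the second, take $R$ so large that $B_R$ contains both tuples. Apply Lemma 2 to a permutation of their union that sends $Hx_i$ to $Hy_i$. By (B), $H$ is a free factor of the resulting subgroup $H_1$.

At most $\ell$ slots of $B_R$ are filled, where $\ell=2$ or $\ell=2k$ respectively. Hence $\delta(H_1)\ge\delta(H)-\ell q^{-R}$. Also $\gamma_{H_1}\le\gamma_H$, so $\delta(H_1)\le\delta(H)$ by (2). For large $R$ this gives the required estimate and $\delta(H_1)>0$. By (2) again, $H_1$ has infinite index.
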